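\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Cx}{\C\langle x\rangle}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bi}{\mathbf i}
\newcommand{\sB}{\mathscr B}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

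\begin{document}

\title{Resolvents of Polynomials in Free Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of blow-up of the resolvent of an arbitrary polynomial $T$ in free semicircular variables. At all but finitely many boundary points of the spectrum, the exponent is $-3/2$ if the spectrum fills one side of the boundary, and $-1$ if it is a slit. For non-composite polynomials, a universal formula gives the constant in the first case, and the absolute moments of the resolvent, in terms of its $L^2$-norm and the jump of the Brown density. The formula persists when $\mathscr R$-diagonal variables are admitted, and it contains the theorem of Haagerup, Kemp and Speicher. We also prove that the Brown measure of $T$ is absolutely continuous, apart from a part on finitely many curves that can occur only in the presence of an algebraic reflection symmetry.
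\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Main Results}
For an operator $T$ in a $\mathrm{II}_1$-factor with trace $\phi$, write
\[ R(\la)=(\la-T)^{-1},\qquad d(\la)=\dist(\la,\spec T). \]
If $T$ is normal then $\|R(\la)\|=1/d(\la)$. Otherwise the resolvent can be much larger, and its exact growth is seldom known. Haagerup, Kemp and Speicher \cite{HKS} found it for $\mathscr R$-diagonal operators. If $a$ is $\mathscr R$-diagonal, $\|a\|_2=1$ and $v(a)=\|a\|_4^4-1>0$, then
\begin{equation}\label{eq HKS}
\|(\la-a)^{-1}\|\sim\sqrt{\tfrac{27}{32}\,v(a)}\;(\la-1)^{-3/2},\qquad \la\downarrow1.
\end{equation}
They also showed that the absolute moments of the resolvent are governed by the Fuss--Catalan numbers $C^{(2)}_k=\frac1{2k+1}\binom{3k}{k}$. Their proofs depend on $\mathscr R$-diagonality, which reduces the problem to a free convolution on the line. It is natural to ask whether this law belongs to that symmetry, or to non-normal operators in free probability at large.

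The basic class on which to test this question consists of the operators $T=P(s_1,\dots,s_m)$, where $P$ is a noncommutative polynomial with complex coefficients and the $s_j$ are free standard semicircular variables. It includes all $\ast$-polynomials in circular operators. The spectra of these operators have only recently become accessible \cite{Mi,CKMYZ}. In particular, Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ} proved that the Brown measure $\mu_T$ is the limiting eigenvalue distribution of the same polynomial in GUE matrices, and that its support is $\spec T$. Our main theorem gives the blow-up rate for every operator in this class. Only two exponents occur, and the shape of the spectrum decides between them.

\begin{theorem}\label{thm main}
Let $P$ be non-constant and $T=P(s_1,\dots,s_m)$. For all but finitely many $\la_0\in\partial\spec T$, the boundary is a real analytic arc near $\la_0$, and one of the following holds.
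\begin{enumerate}
\item[(i)] The spectrum fills one side of the arc (an {\em edge point}). As $\la\to\la_0$ from the other side,
\[ \|R(\la)\|\sim K\,d(\la)^{-3/2}. \]
\item[(ii)] Both sides lie in the resolvent set (a {\em slit point}). As $\la\to\la_0$ from either side,
\[ \|R(\la)\|\sim K\,d(\la)^{-1}. \]
\end{enumerate}
Here $K\in(0,\infty)$ depends on $\la_0$ and on the side.
\end{theorem}

A polynomial is {\em composite} if it equals $f(P_0)$ for a one-variable polynomial $f$ of degree at least $2$. Every non-constant $P$ is a polynomial in a non-composite one, so the non-composite case is the essential one. There we identify the constant.

\begin{theorem}\label{thm law}
Let $P$ be non-constant and not composite. At all but finitely many edge points $\la_0$ the following holds. Near $\la_0$, the measure $\mu_T$ has a density which agrees on $\spec T$ with a real analytic function, and whose value $\sigma$ at $\la_0$ is strictly positive. As $\la\to\la_0$ in the resolvent set, $d(\la)\|R(\la)\|_2^2$ has a finite positive limit, and
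\begin{align}
\|R(\la)\|&\sim\sqrt{\frac{27}{16\pi\sigma}}\;\frac{\|R(\la)\|_2}{d(\la)},\label{eq law}\\
\phi\big(|R(\la)|^{2k+2}\big)&\sim C^{(2)}_k\,\frac{\|R(\la)\|_2^{2k+2}}{\big(4\pi\sigma\, d(\la)^2\big)^k},\qquad k=0,1,2,\dots\label{eq moments}
\end{align}
\end{theorem}

This explains the constant in Equation \ref{eq HKS}. For $\mathscr R$-diagonal $a$, the formula of Haagerup and Larsen \cite{HL} gives $\sigma=1/(\pi v(a))$ on the unit circle, while $\|R(\la)\|_2^2=1/(|\la|^2-1)$. With these values, Equation \ref{eq law} becomes Equation \ref{eq HKS}.

The same methods describe the Brown measure in the whole plane. Call a line through $P(0)$ a {\em mirror} of $P$ if, for every tuple $\Xi$ of Hermitian matrices of any size, the eigenvalues of $P(\Xi)$, with multiplicity, are symmetric about that line.

\begin{theorem}\label{thm Brown}
Let $P$ be non-constant and not composite. Then $\mu_T=\mu_1+\mu_2$, where $\mu_2$ is absolutely continuous with respect to area, and $\mu_1$ is absolutely continuous with respect to length on finitely many mirrors of $P$. The density of $\mu_2$ is locally bounded off these mirrors and a finite set, and is real analytic off finitely many arcs and points. In particular, if $P$ has no mirror then $\mu_T$ is absolutely continuous.

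For any $P$, composite or not, $\mu_T$ is absolutely continuous whenever the set of scalar values $P(\R^m)\subset\C$ has an interior point.
\end{theorem}

A mirror may carry all of the mass, as for self-adjoint $P$, or none of it, as for the $\mathscr R$-diagonal operator $s_1s_2$. Finally, the law of Theorem \ref{thm law} is not tied to semicircular distributions.

\begin{theorem}\label{thm Rdiag}
Let $a_1,\dots,a_l$ be $\mathscr R$-diagonal with $\|a_i\|_2=1<\|a_i\|_4$, and suppose that $s_1,\dots,s_m,a_1,\dots,a_l$ are $\ast$-free. Let $T=P(s_1,\dots,s_m,a_1,\dots,a_l)$, with $P$ non-constant and not composite. Let $T^\circ$ be obtained by replacing the $a_i$ by circular operators. Then $\spec T\subseteq\spec T^\circ$. Near all but finitely many edge points of $\spec T^\circ$, the two spectra coincide and the conclusions of Theorem \ref{thm law} hold for $T$.
\end{theorem}

The case $T=a_1$ is the main theorem of \cite{HKS}. We make no claim about blow-up rates at the finitely many exceptional points, and Theorem \ref{thm Rdiag} does not allow the adjoints $a_i^\ast$.

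Besides \cite{HKS}, the closest earlier work is the following. Absolute continuity of $\mu_T$ is proved in \cite{CKMYZ} for polynomials in circular variables without adjoints. Jumps of the Brown density, and the cubic equation behind them, are known for circular elements with a variance profile or with correlations, and for additive deformations of circular elements \cite{AEK,AK1,AK2,EJ}. Those results use circular noise together with non-degeneracy assumptions on its covariance, and neither is available for the linearization of a general polynomial.

Our proof shows that one feature of the argument in \cite{HKS} survives. The Cauchy transform of the symmetrized distribution of $|\la-T|$ has, up to sign, an inverse function $\delta t-vt^3+\cdots$ that continues analytically across the boundary of the spectrum. The difficulty is to decide whether $v>0$. We do this without computing $v$. Positivity of moments shows that if $v$ vanishes at a boundary point then the whole series does. A rigidity argument shows that this forces the linearization to be equivalent to its adjoint, and this produces a mirror.

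\subsection{Background}\label{sect background}
We write $\Cx$ for the algebra of polynomials in noncommuting variables $x_1,\dots,x_m$, $\Tr$ for the unnormalized trace, and $\E=\mathrm{id}\otimes\phi$ on matrices over the factor. We realize $s_j=\ell_j+\ell_j^\ast$ on the full Fock space, with left creation operators $\ell_j$, vacuum $\Omega$, and orthonormal basis $\Omega_\bi$ indexed by words $\bi=(i_1,\dots,i_k)$. Sums over $j$ run from $1$ to $m$ unless otherwise stated.

With $Q=\la-T$, the Brown measure \cite{Br} is given, in the sense of distributions, by
\begin{equation}\label{eq Brown}
\mu_T=\frac1\pi\,\partial_{\bar\la}\,\lim_{\e\downarrow0}\phi\big(Q^\ast(QQ^\ast+\e^2)^{-1}\big).
\end{equation}
It is supported in $\spec T$, and $\mu_{f(T)}=f_\ast\mu_T$ for polynomials $f$. For a non-constant polynomial in free semicircular variables it has no atoms. This follows from \cite{SS}; see \cite[Remark 1.4]{CKMYZ}.

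We use three facts from algebra.
\begin{itemize}
\item (Cohn \cite[Corollary 2.5.2]{Co}.) Every right ideal of $\Cx$ is a free module.
\item (Vol\v ci\v c \cite{Vo}.) If $P$ is non-constant and not composite, then for all but finitely many $\la$ the polynomial $\la-P$ is irreducible, that is, not a product of two non-constant polynomials.
\item (Amitsur; see \cite{Ro}.) Every non-zero element of $\Cx$ takes an invertible value at some tuple of matrices. By Zariski density the tuple can be taken Hermitian.
\end{itemize}

We also use the Perron--Frobenius theorem of Evans and H\o egh-Krohn \cite{EH}. If matrices $A_j$, not all zero, have no non-trivial common invariant subspace, then the spectral radius of $X\mapsto\sum A_jXA_j^\ast$ is an algebraically simple eigenvalue. Both this map and its adjoint have a positive definite eigenvector for it.

Finally, we use standard facts on semialgebraic sets \cite{BCR}. They are stable under first-order definitions. A semialgebraic set of dimension at most $1$ is a real analytic curve off a finite set. A semialgebraic function on the plane is real analytic off a set of dimension at most $1$. For non-empty semialgebraic $Z$ one has $\dim(\overline Z\setminus Z)<\dim Z$.

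\subsection{Organization}
In Section \ref{sect pencils} we replace $\la-T$ by an irreducible linear pencil and find when that pencil is equivalent to its adjoint. Section \ref{sect edge} contains the analysis at the boundary and the proofs of Theorems \ref{thm main} and \ref{thm law}. Theorem \ref{thm Brown} is proved in Section \ref{sect Brown}, and Theorem \ref{thm Rdiag} in Section \ref{sect Rdiag}.

\section{Linear Pencils}\label{sect pencils}

\subsection{Invertibility}
A {\em pencil} is an operator $L=B_0-\sum B_js_j$ with $B_0,\dots,B_m\in M_n(\C)$; we omit tensor signs. Its {\em Dyson equation}, for $g\in M_n(\C)$, is
\begin{equation}\label{eq Dyson}
\Big(B_0-\sum B_jgB_j\Big)g=1.
\end{equation}
Given a solution $g$, put $A_j=gB_j$ for $0\le j\le m$, so that $A_0=1+\sum A_j^2$. Define
\[ \Phi(X)=\sum A_jXA_j^\ast,\qquad \Psi(X)=\sum A_jXA_j, \]
and let $\rho$ be the spectral radius of $\Phi$. The following criterion is essentially contained in \cite{Mi,CKMYZ}. We include a short proof.

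\begin{lemma}\label{lem invertible}
The pencil $L$ is invertible if and only if Equation \ref{eq Dyson} has a solution with $\rho<1$. Such a solution equals $\E(L^{-1})$, and for it $1-\Psi$ is invertible.
\end{lemma}

\begin{proof}
Write $A_\bi=A_{i_1}\cdots A_{i_k}$. For any solution,
\[ gL=\Big(1-\sum A_j\ell_j^\ast\Big)\Big(1-\sum A_j\ell_j\Big). \]
The $k$th powers of $\sum A_j\ell_j^\ast$ and $\sum A_j\ell_j$ have squared norms at most $\sum_{|\bi|=k}\|A_\bi\|_{\mathrm{HS}}^2=\Tr\Phi^k(1)$. By Cauchy--Schwarz, this quantity also bounds $\|\Psi^k\|$. So if $\rho<1$, then $L$ and $1-\Psi$ are invertible, and the Neumann series give $\E(L^{-1})=g$.

Conversely, let $L$ be invertible. Write $L^{-1}(\zeta\otimes\Omega)=\sum_\bi\psi_\bi\zeta\otimes\Omega_\bi$ for $\zeta\in\C^n$, and put $g=\psi_\emptyset$. The right annihilation operators $r_j^\ast$ satisfy $[r_j^\ast,s_i]=\delta_{ij}P_\Omega$, where $P_\Omega$ is the vacuum projection. Hence
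\[ Lr_j^\ast L^{-1}(\zeta\otimes\Omega)=B_jg\zeta\otimes\Omega. \]
This says $\psi_{\bi j}=\psi_\bi B_jg$, so $\psi_\bi=A_\bi g$. The vacuum component of $LL^{-1}(\zeta\otimes\Omega)=\zeta\otimes\Omega$ is Equation \ref{eq Dyson}. In particular $g$ is invertible, so $\sum_\bi\|A_\bi\|_{\mathrm{HS}}^2<\infty$. Thus $\|\Phi^k\|=\|\Phi^k(1)\|\to0$, and $\rho<1$.
\end{proof}

It follows that the invertible pencils form a semialgebraic set, on which $L\mapsto\E(L^{-1})$ is semialgebraic.

\begin{definition}
A pencil is {\bf irreducible} if $B_0$ is invertible and the matrices $C_j=B_0^{-1}B_j$, $1\le j\le m$, are not all zero and have no non-trivial common invariant subspace. It is then {\bf self-dual} if the tuples $(C_j)$ and $(C_j^\ast)$ are simultaneously similar. A {\bf critical pair} $(L,g)$ is an irreducible pencil with a solution of Equation \ref{eq Dyson} for which $\rho=1$ and $1-\Psi$ is invertible.
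\end{definition}

Irreducibility is an open condition, and it passes to $L^\ast$. A subspace invariant under $A_1,\dots,A_m$ is invariant under $A_0$, hence under $C_j=A_0^{-1}A_j$. So the Perron--Frobenius theorem applies to $\Phi$ whenever $L$ is irreducible.

The next lemma is a familiar fixed point argument for completely positive maps. A related condition on intertwiners is used in \cite{CKMYZ}.

\begin{lemma}\label{lem intertwiner}
Let $A_j,A_j'$ be square matrices, and let $H_1,H_2$ be positive definite with $\sum A_j^\ast H_1A_j=H_1$ and $\sum A_j'H_2A_j'^{\,\ast}=H_2$. If $M=\sum A_jMA_j'^{\,\ast}$, then $Z=MH_2^{-1}$ satisfies $A_jZ=ZA_j'$ for $1\le j\le m$.
\end{lemma}

\begin{proof}
With $N=ZH_2Z^\ast$, expansion gives
\[ \sum(A_jZ-ZA_j')H_2(A_jZ-ZA_j')^\ast=\sum A_jNA_j^\ast-N. \]
The right side has trace zero against $H_1$, so each term on the left vanishes.
\end{proof}

\begin{lemma}\label{lem automatic}
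Let $L$ be irreducible and not self-dual. If $g$ solves Equation \ref{eq Dyson} with $\rho=1$, then $(L,g)$ is a critical pair.
\end{lemma}

\begin{proof}
Suppose $\Psi(M)=M\ne0$. Apply Lemma \ref{lem intertwiner} with $A_j'=A_j^\ast$ and with $H_1=H_2$ the Perron eigenvector of $\Phi^\ast$. We get $Z\ne0$ with $A_jZ=ZA_j^\ast$ for $j\ge1$, and hence for $j=0$. Then $C_jZ=Z(A_0^\ast)^{-1}C_j^\ast A_0^\ast$. By Schur's lemma $Z$ is invertible, so $L$ is self-dual, a contradiction.
\end{proof}

\subsection{An irreducible linearization}
From now on $P$ is non-constant and, after a translation, $P(0)=0$. Let $e_1$ be the first basis vector. The following is a minimal realization, of the kind used by Helton, Klep and Vol\v ci\v c \cite{HKV} to relate irreducible polynomials to irreducible pencils.

\begin{proposition}\label{prop linearization}
There are matrices $B_1,\dots,B_m$ and invertible matrices $U,V$ over $\Cx$, all independent of $\la$, such that
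\begin{equation}\label{eq linearization}
L(\la):=\diag(\la,1,\dots,1)-\sum B_jx_j=U\,\diag(\la-P,1,\dots,1)\,V,
\end{equation}
with $Ue_1=e_1$ and $e_1^TV=e_1^T$. All matrix evaluations of $U$ and $V$ have determinant $1$. If $\la\ne0$ and $\la-P$ is irreducible, then $L(\la)$ is irreducible.
\end{proposition}

\begin{proof}
Define linear maps $S_j$ on $\Cx$ by $w=w(0)+\sum(S_jw)x_j$. Let $W$ be the span of all $S_{i_1}\cdots S_{i_k}P$ with $k\ge1$. It contains $1$, and its elements have degree less than $\deg P$. Choose a basis $p=(p_1,\dots,p_n)$ of $W$, written as a row and adapted to the filtration by degree, with $p_1=1$ and $p_i(0)=0$ for $i>1$. Then $S_jp=pN_j$ with $N_j$ strictly upper triangular, and $S_jP=pb_j$ with $b_j\in\C^n$. Thus
\[ p=e_1^T+\sum pN_jx_j,\qquad P=\sum pb_jx_j. \]
Put $B_j=N_j+b_je_1^T$. Then $pL(\la)=(\la-P)e_1^T$. Let $U^{-1}$ be the identity matrix with its first row replaced by $p$, and let $V$ be $L(\la)$ with its first row replaced by $e_1^T$. The lower right block of $V$ is unitriangular. This proves all but the last assertion.

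Put $Q=\la-P$. The matrix $B_jB_0^{-1}=N_j+\la^{-1}b_je_1^T$ represents the restriction to $W$ of the map $T_jw=S_j(w-\la^{-1}w(0)Q)$ on $\Cx$. We have
\begin{equation}\label{eq Tj}
w=\la^{-1}w(0)Q+\sum(T_jw)x_j,\qquad T_jQ=0,\qquad T_j(wx_i)=\delta_{ij}w.
\end{equation}
Moreover $\sum T_jW=W$, since $S_jP=\la T_j1$ and $S_jw=T_jw-w(0)T_j1$.

Let $W'\subseteq W$ be a non-zero invariant subspace, and let $J$ be the right ideal generated by $W'$ and $Q$. By Equation \ref{eq Tj}, $J/\sum Jx_j$ is spanned by $Q$. Since $J$ is free, it has rank one. Its generator is a left factor of $Q$, and also of a non-zero polynomial of smaller degree. As $Q$ is irreducible, $J=\Cx$. By Equation \ref{eq Tj} again, all sufficiently long products of the $T_j$ map any given element of $J$ into $W'$. They therefore map $W$ into $W'$. Since $\sum T_jW=W$, we conclude that $W'=W$.
\end{proof}

We also write $L(\la)$ for the value of this matrix at $(s_1,\dots,s_m)$. It is invertible exactly when $\la\notin\spec T$, and then its inverse has $(1,1)$ entry $R(\la)$. In particular $\spec T$ is semialgebraic.

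\subsection{Mirrors}

\begin{lemma}\label{lem mirror}
Let $P$ be not composite. There are finitely many mirrors of $P$ such that, for all but finitely many $\la$ off these mirrors, $L(\la)$ is irreducible and not self-dual. Up to a finite set, $\spec T$ is symmetric about each of these mirrors.
\end{lemma}

\begin{proof}
By Vol\v ci\v c's theorem, $L(\la)$ is irreducible for all but finitely many $\la$. For a tuple $\Xi$ of Hermitian $N\times N$ matrices, Equation \ref{eq linearization} gives
\begin{equation}\label{eq det}
\det\Big(1-\sum C_j(\la)\otimes\Xi_j\Big)=\det\big(1-\la^{-1}P(\Xi)\big).
\end{equation}
If $L(\la)$ is self-dual, this number is real. Fix $\Xi$ at which the top homogeneous part $P_{\mathrm{top}}$ of $P$ is invertible. Replacing $\Xi$ by $t\Xi$ and letting $t\to\infty$ shows that $\la^{-N}\det P_{\mathrm{top}}(\Xi)$ is real. So the self-dual $\la$ lie on finitely many lines through $0$. Discard the lines that contain only finitely many of them.

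On a remaining line, the right side of Equation \ref{eq det} is real at infinitely many points, and hence at all non-zero points, for every $\Xi$. So the line is a mirror. Let $\la\mapsto\la^\sharp$ be the reflection in it. The trace of a word in the $C_j(\la)$, and the trace of the same word in the $C_j(\la^\sharp)^\ast$, are polynomials in $1/\la$. They agree at infinitely many points, so they agree identically. Irreducible tuples with the same traces of words are similar. Hence, with finitely many exceptions, $L(\la)$ is invertible if and only if $L(\la^\sharp)$ is.
\end{proof}

\section{Resolvents Near the Boundary of the Spectrum}\label{sect edge}

\subsection{Hermitian reduction}
We use Hermitian reduction as in \cite{BSS}. For a pencil $L$, put $D=e_1e_1^T$, $\bD=\diag(D,D)$, and
\[ \bB_j=\begin{pmatrix}0&B_j\\B_j^\ast&0\end{pmatrix},\qquad
\bH(z)=\begin{pmatrix}-zD&L\\L^\ast&-zD\end{pmatrix},\qquad \eta(M)=\sum\bB_jM\bB_j. \]
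When $\bH(z)$ is invertible, Lemma \ref{lem invertible} shows that $G=\E(\bH(z)^{-1})$ satisfies
\begin{equation}\label{eq big Dyson}
\bB_0-\eta(G)-G^{-1}=z\bD.
\end{equation}
We write $2n\times2n$ matrices in the form
\[ G=\begin{pmatrix}Y&h\\g&X\end{pmatrix},\qquad t_1=Y_{11},\quad t_2=X_{11}. \]
If $L$ is invertible and $R_L=(L^{-1})_{11}$, then for small $z$ the Neumann series for $\bH(z)^{-1}$ gives $t_1=t_2=m_L(z)$, where
\begin{equation}\label{eq m}
m_L(z)=\sum_{k\ge0}\phi\big(|R_L|^{2k+2}\big)z^{2k+1}.
\end{equation}
This series has radius of convergence $1/\|R_L\|$.

For $L=L(\la)$ we can be more explicit. Put $Q=\la-T$, $p=e_1^TU^{-1}$ and $q=V^{-1}e_1$. Since $UDU^\ast=D=V^\ast DV$,
\begin{equation}\label{eq factor}
\bH(z)=\begin{pmatrix}U&0\\0&V^\ast\end{pmatrix}
\begin{pmatrix}-zD&Q\oplus1\\Q^\ast\oplus1&-zD\end{pmatrix}
\begin{pmatrix}U^\ast&0\\0&V\end{pmatrix}.
\end{equation}
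So $\bH(z)$ is invertible exactly when $z^2\notin\spec Q^\ast Q$. By Lemma \ref{lem invertible}, it follows that $\|R(\la)\|$ is a semialgebraic function of $\la$. Write $G(\la,\e)=\E(\bH(i\e)^{-1})$. This is real analytic on $\C\times(0,\infty)$, and its blocks satisfy $h=g^\ast$ and
\begin{equation}\label{eq blocks}
\begin{gathered}
X=i\e\,\E\big(q(Q^\ast Q+\e^2)^{-1}q^\ast\big),\qquad Y=i\e\,\E\big(p^\ast(QQ^\ast+\e^2)^{-1}p\big),\\
g_{11}=\phi\big(Q^\ast(QQ^\ast+\e^2)^{-1}\big).
\end{gathered}
\end{equation}
As $p_1=q_1=1$, we have $t_1=t_2\in i(0,\infty)$.

Return to a general pencil. For the bilinear form $\Tr(MN)$, the left side of Equation \ref{eq big Dyson} is the gradient of the locally defined holomorphic function
\begin{equation}\label{eq S}
S_L(G)=\Tr(\bB_0G)-\tfrac12\Tr\big(G\eta(G)\big)-\log\big((-1)^n\det G\big).
\end{equation}
Functions of this form are known to compute Fuglede--Kadison determinants; see \cite{CKMYZ} and the references there. The Hessian of $S_L$ is the operator $M\mapsto G^{-1}MG^{-1}-\eta(M)$. The function $S_L$ is invariant under
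\begin{equation}\label{eq symmetry}
(X,Y)\mapsto(cX,c^{-1}Y).
\end{equation}
The next lemma says that this symmetry is the only source of degeneracy when $L$ is not self-dual.

\begin{lemma}\label{lem rigidity}
Let $L$ be irreducible and not self-dual. At a critical point $G$ of $S_L$ with $\im G>0$, the kernel of the Hessian is one-dimensional, spanned by $\diag(-Y,X)$.
\end{lemma}

\begin{proof}
The stated vector is non-zero, and lies in the kernel by Equation \ref{eq symmetry}. Put $H=\im G$. The imaginary part of Equation \ref{eq big Dyson}, with $z=0$, gives
\[ H=G\eta(H)G^\ast=G^\ast\eta(H)G. \]
In particular $\eta(H)>0$. Thus $\bA_j=G\bB_j$ and $\bA_j'=G^\ast\bB_j$ satisfy the hypotheses of Lemma \ref{lem intertwiner}, with $H_1=\eta(H)$ and $H_2=H$.

An element $M$ of the kernel satisfies $M=G\eta(M)G=\sum\bA_jM\bA_j'^{\,\ast}$. So $Z=MH^{-1}$ satisfies $\bA_jZ=Z\bA_j'$ for $j\ge1$. Both $G$ and $G^\ast$ solve the Dyson equation, so $\bA_0=1+\sum\bA_j^2$ and $\bA_0'=1+\sum(\bA_j')^2$. The relation therefore holds for $j=0$ too. It follows that $Z$ commutes with
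\[ \bA_0^{-1}\bA_j=(\bA_0')^{-1}\bA_j'=\bB_0^{-1}\bB_j=\diag\big((B_0^\ast)^{-1}C_j^\ast B_0^\ast,\;C_j\big). \]
The two diagonal tuples are irreducible and inequivalent, so this commutant has dimension $2$. Its element $Z=1$ does not arise from the kernel, because $\bA_0\ne\bA_0'$. Hence the kernel has dimension at most $1$.
\end{proof}

\subsection{Analytic continuation through the boundary}
Fix a critical pair $(L_0,g_0)$. The linearization of Equation \ref{eq Dyson} is equivalent to $1-\Psi$. So, for $L$ near $L_0$, there is a unique solution $g_L$ near $g_0$, holomorphic in the coefficients of $L$. Its Perron eigenvalue $\rho_L$ is real analytic in $L$. The matrix
\[ G_L=\begin{pmatrix}0&g_L^\ast\\g_L&0\end{pmatrix} \]
is a critical point of $S_L$. Write $G_0=G_{L_0}$.

\begin{proposition}\label{prop chart}
There is an odd function
\[ \sB_L(t)=\delta_Lt-v_Lt^3+\cdots \]
with real coefficients, jointly analytic near $(L_0,0)$ (real analytic in $L$ and holomorphic in $t$), with the following properties.
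\begin{enumerate}
\item[(a)] If $G$ is near $G_0$ and solves Equation \ref{eq big Dyson} with $t_1=t_2=t$, then $\sB_L(t)=z$.
\item[(b)] $|\delta_L|\asymp|1-\rho_L|$.
\item[(c)] If $\rho_L<1$, then $\sB_L(m_L(z))=z$ for small $z$. In particular $\delta_L=\|R_L\|_2^{-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Up to invertible factors, the Hessian at $G_L$ is $M\mapsto M-G_L\eta(M)G_L$. This map preserves each of the four blocks. On the $X$ block it is $1-\Phi$, and on the $Y$ block it is similar to $1-\Phi^\ast$. On the $g$ block it is similar to $1-\Psi$, and on the $h$ block to the complex conjugate of that map. So the Hessian determinant has modulus comparable to $(1-\rho_L)^2$. At $L_0$ the kernel is spanned by $\diag(Y_0,0)$ and $\diag(0,X_0)$, where $X_0,Y_0$ are positive definite. Normalize their $(1,1)$ entries to be $1$.

The subspace $\{t_1=t_2=0\}$ is complementary to this kernel, so the Hessian is non-degenerate on it. By the implicit function theorem there is a unique matrix $\Gamma_L(t_1,t_2)$ near $G_0$, with the prescribed entries $t_1,t_2$, at which the derivatives of $S_L$ in all other entries vanish. It is analytic, $\Gamma_L(0,0)=G_L$, and
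\begin{equation}\label{eq tangent}
\Gamma_{L_0}(t_1,t_2)=G_0+\diag(t_1Y_0,t_2X_0)+O(|t_1|^2+|t_2|^2).
\end{equation}
By uniqueness, $\Gamma_L$ is equivariant under Equation \ref{eq symmetry} for $|c|=1$, and under $G\mapsto G^\ast$. Hence
\[ S_L(\Gamma_L(t_1,t_2))=F_L(t_1t_2) \]
for an analytic function $F_L$ that is real on the real axis. Put $\sB_L(t)=tF_L'(t^2)$.

Equation \ref{eq big Dyson} says that $dS_L=z(dt_1+dt_2)$. So in (a) we have $G=\Gamma_L(t,t)$ and $tF_L'(t^2)=z$. By the Schur complement formula, the Hessian determinant of $S_L$ at $G_L$ is a non-vanishing factor times that of $F_L(t_1t_2)$ at the origin, which is $-\delta_L^2$. This proves (b). If $\rho_L<1$, then $L$ is invertible and $\E(\bH(0)^{-1})=G_L$ by Lemma \ref{lem invertible}. So (c) follows from (a).
\end{proof}

\subsection{The cubic term}

\begin{proposition}\label{prop dichotomy}
Either $v_{L_0}>0$, or $\sB_{L_0}$ vanishes identically. In the second case $L_0$ is self-dual.
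\end{proposition}

\begin{proof}
Let $B_j$ be the coefficients of $L_0$. For $0\le\theta\le1$, let $L^\theta$ have coefficients
\begin{equation}\label{eq path}
B_0^\theta=g_0^{-1}+\theta^2\sum B_jg_0B_j,\qquad B_j^\theta=\theta B_j\quad(j\ge1).
\end{equation}
Then $L^1=L_0$, and $g_0$ solves the Dyson equation of $L^\theta$ with $\rho=\theta^2$. So $\delta=\delta_{L^\theta}$ is positive and comparable to $1-\theta$ as $\theta\uparrow1$.

Suppose $\sB_{L_0}\not\equiv0$. Since $\delta_{L_0}=0$, its first non-zero term is $-bt^{2\nu+1}$ with $\nu\ge1$. The lower coefficients of $\sB_{L^\theta}$ are $O(1-\theta)=O(\delta)$. With $\gamma=\delta^{1/(2\nu)}$, it follows that
\[ \frac{\sB_{L^\theta}(\gamma t)}{\delta\gamma}\longrightarrow t-bt^{2\nu+1} \]
locally uniformly as $\theta\uparrow1$. By Proposition \ref{prop chart}(c), the inverse of the left side is $\sum_kc_kz^{2k+1}$, where
\[ c_k=\delta^{2k+1}\gamma^{2k}\phi\big(|R_{L^\theta}|^{2k+2}\big)\ge0. \]
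Each $c_k$ converges to the corresponding coefficient of the inverse of the limit, which begins $z+bz^{2\nu+1}$. In particular $b>0$. By Cauchy--Schwarz, $c_\nu^2\le c_1c_{2\nu-1}$. If $\nu\ge2$, the right side tends to $0$ and the left side to $b^2$, which is impossible. Hence $\nu=1$ and $v_{L_0}=b>0$.

Now suppose $\sB_{L_0}\equiv0$. Then $F_{L_0}$ is constant, so $\Gamma_{L_0}$ parametrizes a complex surface of critical points of $S_{L_0}$. At each of them the kernel of the Hessian has dimension at least $2$. By Equation \ref{eq tangent}, $\im\Gamma_{L_0}(iy,iy)>0$ for small $y>0$. Lemma \ref{lem rigidity} shows that $L_0$ is self-dual.
\end{proof}

\subsection{Negative moments and the Brown density}
Once $v_{L_0}>0$ is known, the rescaling argument of \cite[Section 3]{HKS} applies.

\begin{proposition}\label{prop asymptotics}
Suppose $v=v_{L_0}>0$. As $L\to L_0$ with $\rho_L<1$,
\[ \phi\big(|R_L|^{2k+2}\big)\sim C_k^{(2)}\frac{v^k}{\delta_L^{3k+1}},\qquad \|R_L\|^2\sim\frac{27}{4}\,\frac{v}{\delta_L^3}. \]
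\end{proposition}

\begin{proof}
The functions $\beta_L(t)=\delta_L^{-3/2}\sB_L(\delta_L^{1/2}t)$ converge locally uniformly to $t-vt^3$. The inverse of $\beta_L$ is $\delta_L^{-1/2}m_L(\delta_L^{3/2}z)$. By Lagrange inversion, the inverse of $t-vt^3$ is $\sum_kC_k^{(2)}v^kz^{2k+1}$. Comparing coefficients gives the moments.

The first positive zero $t_L$ of $\beta_L'$ tends to $(3v)^{-1/2}$, and $z_L=\beta_L(t_L)$ tends to $(4/(27v))^{1/2}$. The inverse of $\beta_L$ continues analytically along $[0,z_L)$, and its derivative is unbounded at $z_L$. Its Taylor coefficients are non-negative, so by Pringsheim's theorem its radius of convergence is $z_L$. Thus $1/\|R_L\|=\delta_L^{3/2}z_L$.
\end{proof}

When $L=L(\la)$, we write $\delta(\la)$, $\sB_\la$, $\Gamma_\la$ and $F(\la,u)$ for $\delta_L$, $\sB_L$, $\Gamma_L$ and $F_L(u)$.

\begin{proposition}\label{prop jump}
Let $L_0=L(\la_0)$ and $v=v_{L_0}>0$. Suppose that $G(\la_k,\e_k)\to G_0$ along some sequence $(\la_k,\e_k)\to(\la_0,0)$. Then near $\la_0$ the measure $\mu_T$ has density $\sigma(\la)\mathbf 1_{\{\delta(\la)<0\}}$, where $\sigma$ is real analytic and
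\begin{equation}\label{eq sigma}
\sigma(\la_0)=\frac{|\nabla\delta(\la_0)|^2}{4\pi v}.
\end{equation}
\end{proposition}

\begin{proof}
Near $(\la_0,0)$ the function $u\mapsto F_u(\la,-u)$ is increasing, with derivative close to $v$, and it equals $\delta(\la)$ at $u=0$. So it has a unique zero $u(\la)$, which is real analytic in $\la$. We have $u(\la)>0$ exactly when $\delta(\la)<0$, and $\nabla u(\la_0)=-\nabla\delta(\la_0)/v$.

Fix a small $y_0>0$. For $\la$ in a small disc about $\la_0$ and $0<\e<\e_0$, the equation $\sB_\la(iy)=i\e$ reads $yF_u(\la,-y^2)=\e$. It has a unique solution $y=y(\la,\e)\in(0,y_0)$. This is a simple root, so it is real analytic in $(\la,\e)$. As $\e\downarrow0$, $y^2\to u_+(\la)=\max(u(\la),0)$.

By Proposition \ref{prop chart}(a) and its proof, $G(\la,\e)=\Gamma_\la(iy,iy)$ in a neighbourhood of $(\la_k,\e_k)$, for large $k$. Both sides are real analytic, so the identity holds for all $\la$ in the disc and all $0<\e<\e_0$.

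The function $S_{L(\la)}$ depends on $\la$ only through the term $\la g_{11}+\bar\la h_{11}$. By the stationarity that defines $\Gamma_\la$, the entry $g_{11}$ of $\Gamma_\la(t_1,t_2)$ is therefore $(\partial_\la F)(\la,t_1t_2)$. Equations \ref{eq Brown} and \ref{eq blocks} now give
\[ \pi\mu_T=\partial_{\bar\la}\big[(\partial_\la F)(\la,-u_+(\la))\big]. \]
The function in brackets is Lipschitz, so $\mu_T$ has a bounded density. On $\{u\le0\}$ this function equals the holomorphic function $(\partial_\la F)(\la,0)=(g_{L(\la)})_{11}$, so the density vanishes almost everywhere there. On $\{u>0\}$ the density is $\sigma=\pi^{-1}\partial_{\bar\la}[(\partial_\la F)(\la,-u(\la))]$. At $\la_0$ this equals
\[ -\frac1\pi\,\partial_\la\delta\;\partial_{\bar\la}u=\frac{|\partial_\la\delta|^2}{\pi v}=\frac{|\nabla\delta|^2}{4\pi v}.\qedhere \]
\end{proof}

\subsection{Proof of Theorems \ref{thm main} and \ref{thm law}}\label{sect proof}
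Since $\spec T$ is semialgebraic, its boundary is a real analytic arc near all but finitely many of its points $\la_0$. Each side of the arc lies either in the spectrum or in the resolvent set, and at least one lies in the resolvent set. Fix such a side. In what follows we repeatedly discard finitely many $\la_0$. Assume first that $P$ is not composite, so that $L(\la_0)$ may be taken irreducible.

\medskip\noindent{\em The critical pair.}
The pairs $(\la,g)$ that solve Equation \ref{eq Dyson} with $1-\Psi$ invertible form a smooth complex algebraic curve, on which $\la$ is a local coordinate. Over the complement of a finite set, this curve is a finite covering of the $\la$-plane. By Lemma \ref{lem invertible} it contains the graph of $g(\la)=\E(L(\la)^{-1})$. So $g$ continues holomorphically from the chosen side to a neighbourhood of $\la_0$, with $1-\Psi$ invertible. We have $\rho(\la)<1$ on that side. On the arc $\rho(\la)=1$, by continuity and Lemma \ref{lem invertible}. Thus $(L(\la),g(\la))$ is a critical pair at every point of the arc near $\la_0$.

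The real analytic function $\rho$ is the locally bounded limit of the subharmonic functions $(\sum_{|\bi|=k}\|A_\bi(\la)\|_{\mathrm{HS}}^2)^{1/k}$, so it is subharmonic. Hopf's boundary point lemma gives $\nabla\rho\ne0$ on the arc. By Proposition \ref{prop chart}, $\delta$ vanishes on the arc with non-zero gradient, and on the chosen side
\begin{equation}\label{eq delta d}
\|R(\la)\|_2^{-2}=\delta(\la)\sim|\nabla\delta(\la_0)|\,d(\la).
\end{equation}
For $\la$ on this side, $G(\la,\e)\to G_{L(\la)}$ as $\e\downarrow0$. So the sequence required in Proposition \ref{prop jump} exists.

\medskip\noindent{\em Edge points.}
Each mirror in Lemma \ref{lem mirror} meets $\partial\spec T$ in finitely many points and segments. By the symmetry in that lemma, no interior point of such a segment is an edge point. So, at all but finitely many edge points, $L(\la_0)$ is not self-dual, and $v>0$ by Proposition \ref{prop dichotomy}. Proposition \ref{prop jump} gives the density, with $\sigma=\sigma(\la_0)>0$. By Equations \ref{eq sigma} and \ref{eq delta d},
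\[ \frac{v}{\delta(\la)^2}\sim\frac1{4\pi\sigma\,d(\la)^2}. \]
Substituting this in Proposition \ref{prop asymptotics} gives Equations \ref{eq law} and \ref{eq moments}. This proves Theorem \ref{thm law}.

\medskip\noindent{\em Slit points.}
If $v>0$ at a point of the arc, Proposition \ref{prop jump} puts Brown mass on the far side. At a slit this is impossible. So Proposition \ref{prop dichotomy} gives $\sB_\la\equiv0$ for every $\la$ on the arc near $\la_0$. (The functions constructed at nearby base points agree, by uniqueness in the implicit function theorem.) By Equation \ref{eq delta d}, the functions $\sB_\la/\delta(\la)$, for $\la$ on the chosen side, are then uniformly bounded on a fixed disc. They vanish at $0$ with derivative $1$, so their inverses are holomorphic on a fixed disc. Thus the series in Equation \ref{eq m} converges for $|z|<c\,\delta(\la)$, and $\|R(\la)\|\le C/d(\la)$. The bound $\|R(\la)\|\ge1/d(\la)$ holds for every operator.

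\medskip\noindent{\em Composite polynomials.}
Let $T=f(T_0)$, where $T_0$ is given by a non-composite polynomial. The semialgebraic set $f(\partial\spec T_0)$ has dimension at most $1$ and contains $\partial\spec T$. We may assume that the two sets are the same analytic arc near $\la_0$, and that $\la_0$ is a regular value of $f$. Let $w_i(\la)$ be the roots of $f(w)=\la$. We may also assume that no $w_i(\la_0)$ is exceptional for $T_0$. By partial fractions,
\[ R(\la)=\sum_if'(w_i)^{-1}(w_i-T_0)^{-1}. \]
Conversely, $(w_i-T_0)^{-1}$ is $R(\la)$ times a polynomial in $T_0$ with bounded coefficients. Hence
\[ \|R(\la)\|\asymp\max_i\|(w_i(\la)-T_0)^{-1}\|. \]
Each $w_i(\la_0)$ lies in the resolvent set of $T_0$, or on a boundary arc that $f$ maps onto the arc through $\la_0$. In the latter case $\dist(w_i(\la),\spec T_0)\asymp d(\la)$. Moreover, $\la_0$ is an edge point exactly when some $w_i(\la_0)$ is.

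\medskip\noindent{\em Existence of the constant.}
For every $P$ we now know that $d(\la)^\alpha\|R(\la)\|$ is bounded above and away from zero near $\la_0$, with $\alpha=3/2$ at edge points and $\alpha=1$ at slit points. This function is continuous and semialgebraic on the resolvent set. Its cluster set at $\la_0$ from one side is an interval. If $Z$ is its graph, then $\overline Z\setminus Z$ has dimension at most $1$. So this interval is a single point for all but finitely many $\la_0$. This proves Theorem \ref{thm main}. \qed

\section{The Brown Measure}\label{sect Brown}

\subsection{A compactness property}
Inside the spectrum we need a bound on $G(\la,\e)$ as $\e\downarrow0$. It comes from a dimension count, in the spirit of the paradoxical decomposition of a free group.

\begin{lemma}\label{lem independent}
Let $\ell_1,\dots,\ell_m$ be isometries with orthogonal ranges on any Hilbert space $\mathcal H$, and let $s_j=\ell_j+\ell_j^\ast$. If $L$ is irreducible and $L\xi=0$ for some non-zero $\xi\in\C^n\otimes\mathcal H$, then the $n$ components of $\xi$ are linearly independent.
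\end{lemma}

\begin{proof}
Let $E\subset\mathcal H$ be the span of the components, $k=\dim E$, and $E'=E+\sum s_jE$. There is a subspace $W\subseteq\C^n$ of dimension $k$ with $\xi\in W\otimes\mathcal H$. Consider the surjection
\[ (W^\ast)^{m+1}\to E',\qquad(\alpha_0,\dots,\alpha_m)\mapsto\alpha_0(\xi)-\sum s_j\alpha_j(\xi). \]
Its kernel contains $(\alpha B_j|_W)_{j=0}^m$ for every linear functional $\alpha$ on $\C^n$. These tuples form a space of dimension $\dim\sum_{j=0}^mB_jW$. If $k<n$, irreducibility makes this dimension at least $k+1$, and so $\dim E'\le mk-1$.

On the other hand, let $\Pi$ be the projection onto $E'$. Since $\|\Pi\ell_j\Pi\|_{\mathrm{HS}}=\|\Pi\ell_j^\ast\Pi\|_{\mathrm{HS}}$,
\[ \dim E'-\|\ell_j^\ast\Pi\|_{\mathrm{HS}}^2=\|\Pi^\perp\ell_j\Pi\|_{\mathrm{HS}}^2-\|\Pi^\perp\ell_j^\ast\Pi\|_{\mathrm{HS}}^2. \]
On $E$ we have $\Pi^\perp\ell_j=-\Pi^\perp\ell_j^\ast$, so the right side is at most $\dim E'-k$. Thus $\Tr(\Pi\ell_j\ell_j^\ast)\ge k$. Summing over $j$ gives $\dim E'\ge mk$. Hence $k=n$.
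\end{proof}

\begin{lemma}\label{lem compact}
Let $L(\la_0)$ be irreducible, and let $(\la_k,\e_k)\to(\la_0,0)$ with $\e_k>0$. Then a subsequence of $G_k=G(\la_k,\e_k)$ converges to a critical point $G_\infty$ of $S_{L(\la_0)}$. Either $\im G_\infty>0$, or
\[ G_\infty=\begin{pmatrix}0&g^\ast\\g&0\end{pmatrix}, \]
where $g$ solves Equation \ref{eq Dyson} with $\rho\le1$.
\end{lemma}

\begin{proof}
Put $Q_k=\la_k-T$ and $\kappa_k=\phi((Q_k^\ast Q_k+\e_k^2)^{-1})$. We pass to subsequences freely. If $\kappa_k$ is bounded, then $Q_k^\ast(Q_kQ_k^\ast+\e_k^2)^{-1}$ is bounded in $L^2$. By Equations \ref{eq factor} and \ref{eq blocks}, $G_k$ is then bounded and its diagonal blocks tend to $0$.

Suppose $\kappa_k\to\infty$. The vectors $\xi_k=\kappa_k^{-1/2}(Q_k^\ast Q_k+\e_k^2)^{-1/2}\Omega$ are unit vectors with $\|Q_k\xi_k\|^2\le1/\kappa_k$. By Equation \ref{eq blocks}, $X/(i\e_k\kappa_k)$ is the Gram matrix of the components of $q\xi_k$. Take a weak$^\ast$ limit of these vector states on $C^\ast(\ell_1,\dots,\ell_m)$. Its GNS vector $\xi$ satisfies $(\la_0-T)\xi=0$. Since $L(\la_0)q=e_1(\la_0-T)$ and $q_1=1$, Lemma \ref{lem independent} applies to $q\xi$. So the Gram matrices have a positive definite limit. The same argument applies to $Y$, using $L(\la_0)^\ast p^\ast=e_1(\la_0-T)^\ast$. Hence
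\[ H_k=\frac{\im G_k}{\e_k\kappa_k}\longrightarrow H>0. \]
The imaginary part of Equation \ref{eq big Dyson} gives $H_k\ge G_k\eta(H_k)G_k^\ast$. By irreducibility $\bB_1,\dots,\bB_m$ have no common kernel, so $\eta(H)>0$. Therefore $G_k$ is bounded. Its limit has imaginary part a non-negative multiple of $H$. If that multiple is zero, the diagonal blocks of the limit vanish.

In both cases $(\bB_0-\eta(G_\infty))G_\infty=1$, so $G_\infty$ is a critical point. By Lemma \ref{lem invertible}, the completely positive map associated with $(G_k\bB_j)_j$ has spectral radius less than $1$. If the diagonal blocks of $G_\infty$ vanish, then $G_\infty\bB_j=\diag(g^\ast B_j^\ast,gB_j)$, and so $\rho\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm Brown}}
Let $L(\la_0)$ be irreducible and not self-dual. We claim that $\mu_T$ has a bounded density near $\la_0$. Take a sequence and a limit $G_\infty$ as in Lemma \ref{lem compact}.

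Suppose the diagonal blocks of $G_\infty$ vanish. If $\rho<1$, then $\la_0\notin\spec T$ and there is nothing to prove. If $\rho=1$, we have a critical pair by Lemma \ref{lem automatic}, and $v>0$ by Proposition \ref{prop dichotomy}. The claim follows from Proposition \ref{prop jump}.

Suppose instead that $\im G_\infty>0$. We remove the symmetry by a linear constraint, as in \cite{AEK,AK1}. By Lemma \ref{lem rigidity}, the kernel of the Hessian at $G_\infty$ is a line. This line is transverse to the hyperplane $\{t_1=t_2\}$, because $X_{11}=Y_{11}\ne0$. So $G_\infty$ is a non-degenerate critical point of the restriction of $S_{L(\la_0)}$ to that hyperplane. For $(\la,\e)$ near $(\la_0,0)$, the restriction of $S_{L(\la)}-i\e(t_1+t_2)$ therefore has a unique critical point near $G_\infty$, and it is real analytic in $(\la,\e)$. It coincides with $G(\la,\e)$ near $(\la_k,\e_k)$ for large $k$. By analyticity it does so for all $\la$ near $\la_0$ and all small $\e>0$. Hence $g_{11}$ extends real analytically to $\e=0$, and the claim follows from Equation \ref{eq Brown}.

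By Lemma \ref{lem mirror}, $\mu_T$ thus has a locally bounded density off finitely many mirrors and finitely many points. The points carry no mass. Near any $\la_0$ at which $L(\la_0)$ is irreducible, Lemma \ref{lem compact} shows that $g_{11}$ is bounded, uniformly for small $\e$. Testing Equation \ref{eq Brown} against a bump function shows that discs of radius $r$ near $\la_0$ have mass $O(r)$. So the restriction of $\mu_T$ to each mirror is absolutely continuous with respect to length.

The function $g_{11}(\la,\e)$ is semialgebraic by Lemma \ref{lem invertible}. So its limit as $\e\downarrow0$ exists off a finite set and is semialgebraic. This gives real analyticity of the density off finitely many arcs and points.

Finally, let $P=f(P_0)$ with $P_0$ not composite, and suppose that $P(\R^m)$ has an interior point. Then $P_0(\R^m)$ is not contained in a line. Testing on $1\times1$ matrices shows that $P_0$ has no mirror. Its Brown measure is therefore absolutely continuous, and so is the image of that measure under $f$. \qed

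\section{Polynomials Involving $\mathscr R$-Diagonal Operators}\label{sect Rdiag}

We now prove Theorem \ref{thm Rdiag}. Consider pencils of the form
\[ L=B_0-\sum_jB_js_j-\sum_iB_i'a_i. \]
Let $L^\circ$ be the pencil with circular operators in place of the $a_i$. It is a pencil in $m+2l$ semicircular variables. Proposition \ref{prop linearization}, applied to $P$, gives a pencil $L(\la)$ for $T$, and $L^\circ(\la)$ is the corresponding linearization of $T^\circ$. The polynomial defining $T^\circ$ is not composite: otherwise, setting the adjoints of the circular variables to zero would make $P$ composite. Equations \ref{eq m}, \ref{eq factor} and \ref{eq blocks} hold for arbitrary operators. Only the Dyson equation changes.

\subsection{The Dyson equation}
Let $\alpha_k(a)$ be the free cumulant of $(a,a^\ast,\dots,a,a^\ast)$, with $2k$ entries. These numbers grow at most exponentially. When $\|a\|_2=1$ we have $\alpha_1(a)=1$ and $\alpha_2(a)=\|a\|_4^4-2$. For small $X,Y$, define
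\begin{equation}\label{eq Sa}
S_L(G)=S_{L^\circ}(G)-\sum_i\sum_{k\ge2}\frac{\alpha_k(a_i)}{k}\Tr\big((B_i'XB_i'^{\,\ast}Y)^k\big).
\end{equation}
Recall the matrix-valued $\mathscr R$-transform \cite[Chapters 9 and 10]{MS}. If $\mathbf y=\sum_\nu M_\nu\otimes y_\nu$, the matrix $b$ is invertible, and the $M_\nu$ are small enough, then $G=\E((b-\mathbf y)^{-1})$ satisfies
\[ G^{-1}=b-\sum_{k\ge1}\sum_{\nu_1,\dots,\nu_k}\kappa_k[y_{\nu_1},\dots,y_{\nu_k}]\,M_{\nu_1}GM_{\nu_2}\cdots GM_{\nu_k}, \]
where $\kappa_k$ denotes the free cumulants. For $\bH(z)$, freeness and $\mathscr R$-diagonality turn this into $\nabla S_L(G)=z\bD$. The next lemma removes the smallness assumption on the coefficients. It allows the $a_i$ to be Haar unitaries.

\begin{lemma}\label{lem transfer}
If $L^\circ$ is invertible, then so is $L$, and $\E(L^{-1})=\E((L^\circ)^{-1})$. For small $z$, the matrix $G=\E(\bH(z)^{-1})$ formed from $L$ satisfies $\nabla S_L(G)=z\bD$.
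\end{lemma}

\begin{proof}
Let $g_0=\E((L^\circ)^{-1})$, and deform the coefficients as in Equation \ref{eq path}. This gives pencils $L^\theta$ of the same form. For $0\le\theta\le1$, $g_0$ solves the Dyson equation of $(L^\theta)^\circ$ with $\rho<1$. The extra terms in Equation \ref{eq Sa} vanish to fourth order at $G_0=\left(\begin{smallmatrix}0&g_0^\ast\\g_0&0\end{smallmatrix}\right)$. So $G_0$ is a critical point of $S_{L^\theta}$, and it is non-degenerate because $1-\Phi$ and $1-\Psi$ are invertible.

For the moment let $D$ be either $e_1e_1^T$ or the identity. By compactness there is $\e_0>0$ such that $\nabla S_{L^\theta}(G)=z\bD$ has a locally unique solution $G^\theta(z)$ with $G^\theta(0)=G_0$, analytic for $\theta\in[0,1]$ and $|z|<\e_0$. For small $\theta$ and $z$ it equals $\E(\bH^\theta(z)^{-1})$, where $\bH^\theta$ is formed from $L^\theta$. The Taylor coefficients in $z$ of both functions are real analytic in $\theta$. So they agree on the maximal subinterval of $[0,1]$, containing $0$, on which $L^\theta$ is invertible.

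Take $D=1$. The trace of the $X$ block shows that $\sum_kz^{2k+1}(\Tr\otimes\phi)(|L^\theta|^{-2k-2})$ converges for $|z|<\e_0$. So $\|(L^\theta)^{-1}\|\le1/\e_0$ on that subinterval, which must therefore be all of $[0,1]$. Taking $\theta=1$ and $D=e_1e_1^T$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm Rdiag}}
Lemma \ref{lem transfer} gives $\spec T\subseteq\spec T^\circ$. At all but finitely many edge points $\la_0$ of $\spec T^\circ$, Section \ref{sect proof} provides a critical pair $(L^\circ(\la_0),g_0)$ whose cubic coefficient $v^\circ$ is positive.

The function in Equation \ref{eq Sa} has the same symmetries as $S_{L^\circ}$. It also has the same gradient and Hessian at points with $X=Y=0$. So the construction of Proposition \ref{prop chart} applies to it, with the same $\delta$, and part (c) follows from Lemma \ref{lem transfer}. The extra terms change $\Gamma_{L_0}$ only at third order. By Equation \ref{eq tangent}, the new cubic coefficient is therefore
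\begin{equation}\label{eq va}
v=v^\circ+\sum_i\alpha_2(a_i)\Tr\big((B_i'X_0B_i'^{\,\ast}Y_0)^2\big).
\end{equation}

The first assertion of Proposition \ref{prop dichotomy} used only Proposition \ref{prop chart} and the path in Equation \ref{eq path}. So $v\ge0$ for every choice of normalized $\mathscr R$-diagonal operators $a_i$. The distribution of $|a_i|$ is arbitrary, so $(\alpha_2(a_i))_i$ ranges over all of $[-1,\infty)^l$. On this set, Equation \ref{eq va} defines a non-negative affine function that is positive at the origin. Such a function cannot vanish at an interior point. Hence $v>0$ when all $\|a_i\|_4>1$.

Propositions \ref{prop asymptotics} and \ref{prop jump} now apply with the same proofs. In the latter, the identity $G(\la,\e)=\Gamma_\la(iy,iy)$ is first obtained from Lemma \ref{lem transfer}, for $\la\notin\spec T^\circ$ and small $\e$, and is then continued analytically as before. With Equation \ref{eq delta d}, this gives the conclusions of Theorem \ref{thm law} for $T$. In particular $\mu_T$ has positive density on the inner side of the arc, so the two spectra coincide near $\la_0$. \qed

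\begin{remark}
For $T=a$ we have $n=1$, $X_0=Y_0=1$, $\delta(\la)=|\la|^2-1$ and $v^\circ=1$. Equation \ref{eq va} gives $v=v(a)$, and Proposition \ref{prop asymptotics} is Equation \ref{eq HKS} together with the moment asymptotics of \cite{HKS}. Rotation invariance removes the exceptional set in this case.
\end{remark}

\end{document}
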